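# Sperner's Lemma: How Few Colors Are Already Hard?

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Sperner's lemma, a suitably colored triangulation of the simplex with $N$ corners has a cell containing all $N$ colors, and finding such a cell is PPAD-complete. Gao, Roghani, Rubinstein and Saberi [2024] proved that finding three colors is just as hard when the triangulation is exponentially fine. At polynomial resolution, hardness was known only for finding nearly all of the colors.

We prove that, for every $\varepsilon\in(0,1)$, finding $N^{\varepsilon}$ colors is PPAD-complete at resolution $N^{1+\varepsilon}$. The same task is trivial at resolution $N^{1-\varepsilon}$. We derive two consequences in fair division. First, it is PPAD-hard to make a polynomially small fraction of the agents envy-free in cake cutting at polynomial precision. Second, it is PPAD-hard to find a consensus halving of $m$ indivisible goods up to $m^{1/2-\varepsilon}$ goods, even for $m^{\varepsilon}$ agents with monotone submodular valuations. The exponent $1/2$ is attained by a random partition. This answers, with PPAD-hardness, a question of Hollender, Manurangsi, Meka and Suksompong [2025].

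## 1 Introduction

The lemma of Sperner [1928] underlies Brouwer's fixed-point theorem and many existence results in economics, including envy-free cake cutting [Su, 1999]. Its computational version was one of the first complete problems for the class PPAD [Papadimitriou, 1994], and it is hard already in two dimensions [Chen and Deng, 2009].

A natural relaxation asks for a cell with only some of the $N$ colors. Hardness is known in two regimes. Gao et al. [2024] showed that three colors are hard to find if the cells are exponentially small. In high dimension with large cells, the work of Rubinstein [2016] gives hardness for a $1-\delta$ fraction of the colors, where $\delta$ is a small unspecified constant. To our knowledge, at polynomial resolution it was not known whether even half of the colors are hard to find.

A related gap appears in the division of indivisible goods. For $n$ agents with monotone valuations, $m$ goods can always be split into two bundles that every agent considers equal up to $O(\sqrt{n\log n})$ goods [Hollender et al., 2025]. The proof is topological, and its authors ask whether a hardness result explains the lack of an algorithm. A random partition achieves only $O(\sqrt{m\log n})$, which is far worse when $m\gg n$. Can an efficient algorithm do substantially better than chance?

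### 1.1 Our Results

All of the following hold for every sufficiently small constant $\varepsilon>0$.

- **Approximate Sperner (Theorem 5).** Finding a cell with $N^{\varepsilon}$ of the $N$ colors is PPAD-complete when each edge of the simplex is divided into $N^{1+\varepsilon}$ parts. Both parameters are essentially optimal. With $N^{1-\varepsilon}$ parts the problem is trivial, and $N^{o(1)}$ colors can be found in subexponential time at any polynomial resolution.

- **Cake cutting (Theorem 10).** With $k$ cuts and $k+1$ agents, it is PPAD-hard to ensure that $k^{\varepsilon}$ agents have envy at most $1/2$. The agents share one utility function, whose Lipschitz constant is polynomial in $k$.

- **Indivisible goods (Theorem 11).** For $n\le m^{\varepsilon}$ monotone submodular valuations given by circuits, finding a consensus halving up to $m^{1/2-\varepsilon}$ goods is PPAD-hard. The same holds for envy-freeness between two groups and for non-additive discrepancy.

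### 1.2 Discussion and Related Work

The closest work is that of Gao et al. [2024], whose formulations of approximate Sperner and cake cutting we adopt. Their construction adds one dimension at a time and shrinks the scale at each step, so its precision is exponential in the dimension. Ours uses logarithmically many steps, each of which loses a constant factor in precision.

The result of Rubinstein [2016] is stated for fixed points on a cube and holds at constant precision; the reading in terms of colors is from Gao et al. [2024]. Our theorem does not cover constant precision. The recently announced proof of the PCP conjecture for PPAD [OpenAI, 2026] also tolerates a small constant fraction of errors. We do not use it.

Non-additive discrepancy was introduced by Hollender et al. [2025] and by Dupré la Tour and Fujii [2025]. For additive valuations, an error of $O(\sqrt n)$ goods can be achieved efficiently [Manurangsi and Suksompong, 2022]. Rocha Avila et al. [2026] study sparse coverage functions. The question of Hollender et al. is motivated by the PPA-completeness of consensus halving for divisible goods [Filos-Ratsikas and Goldberg, 2018]. We prove PPAD-hardness throughout the range below the random bound, but we do not prove PPA-hardness.

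Several of our tools are borrowed. Averaging over displaced copies of a point goes back to Daskalakis et al. [2009] and Chen et al. [2009]. We use it in the equi-angle form that also appears in Filos-Ratsikas et al. [2020], where each coordinate spoils at most one copy. The list decoder is that of Sudan [1997]. The reweighting in Lemma 6 resembles the halving algorithm [Littlestone, 1988] and the aggregation arguments used for sparse equilibria [Foster et al., 2023].

## 2 Preliminaries

We write $\operatorname{cl}(z)=\min\{1,\max\{0,z\}\}$, and $\|\cdot\|$ denotes the $\ell_\infty$ norm. A *cluster* is a set of integer points with pairwise distances at most $1$.

**Definition 1** ($(N,M,D)$-Sperner). Let $\Delta=\{v\in\mathbb Z_{\ge0}^N:\sum_j v_j=M\}$. We are given a circuit $\lambda:\Delta\to[N]$ with $v_{\lambda(v)}>0$ for all $v$, a condition that can be enforced syntactically. The goal is to find a cluster of $D$ points of $\Delta$ with distinct colors.

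Each cell of the standard triangulation of $\Delta$ is a cluster, so for $D\le N$ the problem is a relaxation of the usual one and lies in PPAD.

If $MD\le N$, the indicator vectors of $D$ disjoint $M$-sets form a solution. In general, exhaustive search in a face with $D$ corners finds a solution with $2^{O(D\log(MD))}$ evaluations. These two observations give the optimality claims in Section 1.1.

### 2.1 A problem to reduce from

An instance of Pure-Circuit has $s$ nodes, each of which is the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node so that the following hold.

- A NOR gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

Finding a solution is PPAD-complete [Deligkas et al., 2022]. We fix an instance with $s\ge2$ for the rest of the paper and use its standard continuous form.

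**Lemma 2.** *There is an efficiently computable piecewise linear map $F:[0,1]^s\to[0,1]^s$ that is $4$-Lipschitz, such that every $y$ with $\|F(y)-y\|\le1/4$ yields a solution of the instance.*

*Proof.* At the output of a NOR gate with inputs $i,j$, let $F$ equal $\operatorname{cl}(2-4\max\{y_i,y_j\})$. At the two outputs of a PURIFY gate with input $i$, let $F$ equal $\operatorname{cl}(4y_i-1)$ and $\operatorname{cl}(4y_i-2)$.

Decode a value as $0$ if it is at most $1/4$, as $1$ if it is at least $3/4$, and as $\bot$ otherwise. Whenever the decoded inputs of a gate prescribe an output bit, the corresponding coordinate of $F(y)$ equals that bit. In addition, one of the two PURIFY coordinates of $F(y)$ is always $0$ or $1$. Since $\|F(y)-y\|\le1/4$, all gates are satisfied. ∎

We call such a point $y$ a *witness*.

### 2.2 A sparse partition of unity

Let $\eta(t)=6t^5-15t^4+10t^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. This function is $C^2$, is positive for $t>0$, and satisfies $\eta(t)+\eta(1-t)=1$.

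**Lemma 3.** *For every $d$ there are $C^2$ functions $p_b:\mathbb R^d\to[0,1]$, indexed by $b\in\mathbb Z^d$ and summing to $1$, with the following properties.*

*(a) At each $z$, at most $d+1$ of them are nonzero, and $p_b(z)>0$ implies $\|b-z\|<1$. For rational $z$, the nonzero values can be listed in polynomial time.*

*(b) For directions $\xi,\xi'$ of norm at most $1$, we have $\sum_b|\partial_\xi p_b|=O(d^3)$ and $\sum_b|\partial_\xi\partial_{\xi'}p_b|=O(d^6)$.*

*Proof.* Let $\psi(t)=\eta(2(d+1)t)\,\eta(2(d+1)(1-t))$. For $i=0,\dots,d$ let
$$\varphi_{i,b}(z)=\prod_{k=1}^d\psi\Big(z_k+\frac{i}{d+1}-b_k\Big).$$
For each $i$, at most one $b$ has $\varphi_{i,b}(z)>0$, and that $b$ satisfies $\|b-z\|<1$.

For each coordinate $k$, at most one $i$ puts $z_k+i/(d+1)$ at distance less than $1/(2(d+1))$ from an integer. There are $d$ coordinates and $d+1$ shifts, so some $\varphi_{i,b}(z)$ equals $1$. Hence $\sum_{i,b}\varphi_{i,b}\ge1$, and we set $p_b=\sum_i\varphi_{i,b}/\sum_{i,b'}\varphi_{i,b'}$.

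The first and second directional derivatives of $\varphi_{i,b}$ are $O(d^2)$ and $O(d^4)$, and they vanish wherever $\varphi_{i,b}$ does. The quotient rule gives (b). ∎

By (a), the points $b$ with $p_b(z)>0$ form a cluster.

### 2.3 List decoding

**Lemma 4** [Sudan, 1997]. *Let $q$ be prime and let $Z\subseteq\mathbb F_q^2$ have size at most $\ell^2$. At most $\ell$ polynomials of degree less than $d$ pass through more than $d\ell$ points of $Z$. They can be listed deterministically in time $\operatorname{poly}(q,d,\ell)$.*

*Proof.* By linear algebra, some nonzero $Q(X,Y)$ of degree at most $\ell$ in each variable vanishes on $Z$. For a polynomial $c$ as in the statement, $Q(X,c(X))$ has degree at most $d\ell$ and more than $d\ell$ roots. So $Y-c(X)$ divides $Q$. There are at most $\ell$ such factors, and the algorithm of Roth and Ruckenstein [2000] finds them. ∎

## 3 Approximate Sperner is PPAD-hard

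**Theorem 5.** *For every constant $\varepsilon\in(0,1)$, the problem $(N,\lceil N^{1+\varepsilon}\rceil,\lceil N^{\varepsilon}\rceil)$-Sperner is PPAD-complete.*

### 3.1 Overview of the reduction

A Sperner coloring selects a positive coordinate of its input. We want nearby inputs to select few different coordinates. This cannot hold everywhere, but it suffices that every failure reveals a witness.

**Thresholds.** Give each of $R$ coordinates a threshold, and select the first coordinate that exceeds its threshold. The choice is stable unless many coordinates are close to their thresholds.

**Seeds.** We take the thresholds to be the values of a low-degree polynomial, which we call the seed. For a given input, only a short list of seeds is unstable, and Lemma 4 finds this list.

**Avoiding the list.** We then need a seed outside the list that depends continuously on the input. This is where $F$ is used. Unless the mean of the list is a witness, applying $F$ to it gives a point far from a constant fraction of the list. After $O(\log R)$ rounds the whole list is avoided, at a polynomial cost in the Lipschitz constant.

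**Amplification.** One application of this procedure reduces $K$ candidate coordinates to about $\sqrt K$, and a constant number of applications leaves $R^{\delta}$. Finally, we use the procedure at every node of an $R$-ary tree of constant depth. This makes the loss in precision an arbitrarily small power of the number of colors.

Throughout this section, $R\ge17$ is an integer and
$$T=\lceil6\log_2(2R)\rceil,\qquad d=sT,\qquad \mathcal B=\{0,1,\dots,16\}^d .$$
The elements of $\mathcal B$ are the *seeds*. Running times are polynomial in $s$, $R$ and the bit length of the input.

### 3.2 Avoiding a weighted list

**Lemma 6.** *There is a polynomial-time algorithm that takes $\beta:\mathcal B\to[0,1]$ with at most $R$ nonzero values, all rational, and either finds a witness or returns a point $u(\beta)\in[0,16]^d$. Moreover:*

*(a) if it returns $u(\beta)$ and $\beta_b=1$, then $\|b-u(\beta)\|>1$;*

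*(b) if it returns on both $\beta$ and $\tilde\beta$, then $\|u(\beta)-u(\tilde\beta)\|\le R^{O(1)}\|\beta-\tilde\beta\|_1$.*

*Proof.* Split each seed into blocks $b^0,\dots,b^{T-1}$ of length $s$. Let $A_t=(7/8)^tR$ and $\beta^0=\beta$. Round $t$ starts with $\|\beta^t\|_1\le A_t$ and computes
$$y^t=\frac1{16A_t}\sum_b\beta^t_b\,b^t,\qquad u^t=16F(y^t),\qquad \beta^{t+1}_b=\beta^t_b\cdot\operatorname{cl}\big(2-\|b^t-u^t\|\big).$$
Note that $y^t\in[0,1]^s$. If $\|\beta^{t+1}\|_1>A_{t+1}$, the algorithm stops and outputs $y^t$. If all $T$ rounds are completed, it returns $u=(u^0,\dots,u^{T-1})$.

Suppose it stops in round $t$. The point $16y^t$ is a convex combination of the blocks $b^t$ and the origin. The coefficients $\beta^{t+1}_b/A_t$ account for more than $7/8$ of this combination, and they are placed on points within distance $2$ of $u^t$. The remaining mass is on points within distance $16$ of $u^t$. Hence $\|16y^t-u^t\|\le2+16/8=4$, so $y^t$ is a witness.

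Suppose it returns. Since $(7/8)^6<1/2$, we have $\|\beta^T\|_1\le A_T\le1/2$. A seed with $\beta_b=1$ and $\|b-u\|\le1$ would keep weight $1$ in every round. This proves (a).

For (b), let $e_t=\|\beta^t-\tilde\beta^t\|_1$. Then $\|y^t-\tilde y^t\|\le e_t/A_t$, so $\|u^t-\tilde u^t\|\le64e_t/A_t$. It follows that
$$e_{t+1}\le e_t+A_t\cdot\frac{64e_t}{A_t}=65e_t .$$
As $65\cdot8/7<75$, we obtain $\|u-\tilde u\|\le64\cdot75^Te_0=R^{O(1)}e_0$.

Finally, if the weights in round $t$ have common denominator $g$, those in round $t+1$ have common denominator $7^tRg^2$. Since $2^T=R^{O(1)}$, all bit lengths remain polynomial. ∎

### 3.3 Filters

Let $W(K)$ be the set of rational $w\in[0,1]^R$ with $\max_jw_j=1$ and at most $K$ nonzero coordinates.

**Definition 7.** A *$(K,K',L)$-filter* is a polynomial-time algorithm that, on input $w\in W(K)$, either finds a witness or returns $\sigma(w)\in W(K')$ with $\operatorname{supp}\sigma(w)\subseteq\operatorname{supp}w$. Whenever it returns on both $w$ and $\tilde w$, it must satisfy $\|\sigma(w)-\sigma(\tilde w)\|\le L\|w-\tilde w\|$.

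**Lemma 8.** *For every $K\in[R]$ there is a $(K,\,8d^2\sqrt K,\,(sR)^{O(1)})$-filter.*

*Proof.* Choose a prime $q\in[R,2R]$ and let $\ell=\lceil\sqrt{2K}\rceil\le R$. A seed $b$ defines the polynomial $\sum_kb_kX^{k-1}$ over $\mathbb F_q$. Distinct seeds define distinct polynomials, because $q\ge17$. Let $c_b(j)\in\{0,\dots,q-1\}$ be the value of this polynomial at $j\in[R]$.

**Selection with a fixed seed.** Put $z_j=(q+1)w_j$ and define
$$t^b_j=\operatorname{cl}(z_j-c_b(j)-1),\qquad \sigma^b_j=\min\Big\{\operatorname{cl}(2t_j^b),\ \min_{i<j}\operatorname{cl}(2-2t^b_i)\Big\}.$$
Then $t^b_j=0$ if $w_j=0$, and $t_j^b=1$ if $w_j=1$. We call $j$ *undecided for $b$* if $0<t^b_j<1$. The vector $\sigma^b$ has three properties:

1. It is $2(q+1)$-Lipschitz in $w$, and its support lies in that of $w$.
2. The first $j$ with $t_j^b\ge1/2$ exists and has $\sigma_j^b=1$.
3. If $\sigma^b_j>0$, then $j$ is undecided or is the first index with $t^b_j=1$.

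**Weighting the unstable seeds.** Let
$$\tau^b_j=\operatorname{cl}\big(2-2\,|z_j-c_b(j)-3/2|\big),$$
which equals $1$ for every undecided $j$. Let $\beta_b$ be the $(d\ell+1)$-th largest of $\tau^b_1,\dots,\tau^b_R$, or $0$ if $d\ell\ge R$. A seed with $\beta_b<1$ therefore has at most $d\ell$ undecided coordinates.

If $\beta_b>0$, the polynomial of $b$ passes through more than $d\ell$ points of
$$Z=\{(j,c)\in[R]\times\{0,\dots,q-1\}:\ |z_j-c-3/2|<1\}.$$
An index $j$ contributes at most two points to $Z$, and none if $w_j=0$. So $|Z|\le2K\le\ell^2$. By Lemma 4, $\beta$ has at most $\ell$ nonzero values, and we can compute them. Each $\beta_b$ is $2(q+1)$-Lipschitz in $w$, so for $w,\tilde w\in W(K)$,
$$\|\beta(w)-\beta(\tilde w)\|_1\le4\ell(q+1)\,\|w-\tilde w\|. \tag{1}$$

**The output.** Run Lemma 6 on $\beta$. If it finds a witness, so does the filter. Otherwise let $u=u(\beta)$ and return
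$$\sigma_j(w)=\operatorname{cl}\Big((d+1)\sum_bp_b(u)\,\sigma^b_j\Big).$$
Every $b$ with $p_b(u)>0$ satisfies $\|b-u\|<1$. Such a $b$ is a seed, and $\beta_b<1$ by Lemma 6(a). There are at most $d+1$ of them, so by property 3 the support of $\sigma(w)$ has size at most $(d+1)(d\ell+1)\le8d^2\sqrt K$.

Some $b$ has $p_b(u)\ge1/(d+1)$, so $\max_j\sigma_j(w)=1$ by property 2. The support containment follows from property 1.

Finally, property 1 and Lemma 3(b) give
$$\|\sigma(w)-\sigma(\tilde w)\|\le(d+1)\big(O(d^3)\|u-\tilde u\|+2(q+1)\|w-\tilde w\|\big).$$
By Lemma 6(b) and (1), this is at most $(sR)^{O(1)}\|w-\tilde w\|$. ∎

### 3.4 Proof of Correctness

We first turn the filters into a stable way of choosing a nearly maximal coordinate.

**Lemma 9.** *For every $\delta>0$ there is an integer $C$ such that, for all $R\ge s^C$, there is a polynomial-time computable map $\lambda_R:\mathbb Z^R\to[R]$ with the following properties.*

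*(a) For all $v$, we have $v_{\lambda_R(v)}>\max_jv_j-R^C$.*

*(b) From any cluster on which $\lambda_R$ takes more than $R^{\delta}$ values, a witness can be computed in polynomial time.*

*Proof.* Fix $r$ with $2^{-r}\le\delta/2$. Compose $r$ filters from Lemma 8, with support bounds $K_0=R$ and $K_{i+1}=\min\{R,\lfloor8d^2\sqrt{K_i}\rfloor\}$. By induction, $K_i\le64d^4R^{2^{-i}}$. The composition $\sigma$ is thus an $(R,\,64d^4R^{\delta/2},\,L)$-filter with $L=(sR)^{O(r)}$.

Since $d=O(s\log R)$, a sufficiently large $C$ ensures that $64d^4\le R^{\delta/2}$ and $2L<R^C$ for all $R\ge s^C$.

For $v\in\mathbb Z^R$ define $w(v)\in W(R)$ by
$$w_j(v)=\operatorname{cl}\Big(1+\frac{v_j-\max_iv_i}{R^C}\Big).$$
If the filter returns on $w(v)$, let $\lambda_R(v)$ be the least $j$ with $\sigma_j(w(v))=1$. Otherwise let it be the least $j$ maximizing $v_j$. In both cases $w_{\lambda_R(v)}(v)>0$, which is (a).

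For (b), run the filter on $w(v)$ for every $v$ in the cluster, and suppose that it always returns. Fix one point $v$. Any other point $\tilde v$ satisfies $\|w(v)-w(\tilde v)\|\le2/R^C$, so
$$\sigma_{\lambda_R(\tilde v)}(w(v))\ge1-2L/R^C>0 .$$
All colors of the cluster then lie in the support of $\sigma(w(v))$, which has size at most $R^\delta$. So if there are more colors, one of the runs finds a witness. ∎

*Proof of Theorem 5.* Membership was noted in Section 2. For hardness, apply Lemma 9 with $\delta=\varepsilon/2$. Let $h=\lceil C/\varepsilon\rceil+1$, choose $R\ge s^C$ polynomial in $s$ with $R^\varepsilon\ge h$, and let $N=R^h$. Then $hR^C\le N^\varepsilon$.

Identify $[N]$ with the leaves of the complete $R$-ary tree of depth $h$. Given $v\in\Delta$, label every node by the maximum of $v$ over the leaves below it. Walk down from the root, choosing each child by applying $\lambda_R$ to the $R$ labels of the children. The color $\lambda(v)$ is the leaf reached.

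The root has label at least $M/N\ge N^\varepsilon$, and each step decreases the label by less than $R^C$. Hence $v_{\lambda(v)}>0$, and $\lambda$ is a valid instance.

Now consider a cluster with $\lceil N^\varepsilon\rceil>(R^\delta)^h$ colors. At some node, the walks of its points continue to more than $R^\delta$ different children. Taking maxima does not increase distances, so the vectors passed to $\lambda_R$ at that node form a cluster. Lemma 9(b) gives a witness, and Lemma 2 gives a solution of Pure-Circuit. ∎

**A smooth version.** For the applications, we define a probability vector $\pi(z)$ on $[R]$ for each $z\in\mathbb R^R$ by
$$\pi_j(z)=\sum_{b:\ \lambda_R(b)=j}p_b(z),$$
using Lemma 3 in dimension $R$. Lemmas 3 and 9 immediately give the following.

- **(P1)** If $\pi_j(z)>0$, then $z_j>\max_iz_i-R^C-2$.
- **(P2)** If $z$ is rational and $\pi(z)$ has more than $R^\delta$ nonzero entries, we can compute a witness.
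- **(P3)** The map $\pi$ is $C^2$ on all of $\mathbb R^R$. Its first and second derivatives, in directions of norm at most $1$, have $\ell_1$ norm $O(R^3)$ and $O(R^6)$ respectively.

Property (P3) holds everywhere, including at points that reveal a witness.

## 4 Making few agents envy-free is PPAD-hard

We use the model of Gao et al. [2024]. A vector $x$ of $k$ cuts divides $[0,1]$ into $k+1$ possibly empty intervals, all of which are distributed among the agents. The utility $U(x,X)\in[0,1]$ of a piece $X$ may depend on the whole partition. It is Lipschitz in $x$, and it is positive exactly when $X$ is nonempty. Utilities add over the pieces of a bundle. An envy-free division exists whenever there are at most $k+1$ agents.

**Theorem 10.** *For every constant $\varepsilon\in(0,1)$, it is PPAD-hard to find a division with $k$ cuts among $k+1$ agents in which at least $k^\varepsilon$ agents have envy at most $1/2$. This holds for a common utility function with Lipschitz constant $\operatorname{poly}(k)$.*

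*Proof.* Apply Lemma 9 with $\delta=\varepsilon/2$ and $R=s^C$, and let $k=R-1$. Put $a_j=(j-1/2)/R$ for $j\in[R]$, and $\Gamma=2R(R^C+3)$. Let $z_j(x)$ be $\Gamma$ times the distance from $a_j$ to the set consisting of $0$, $1$ and the cuts. For a piece $X=(l,r)$ define
$$U(x,X)=\frac{r-l}{4}+\frac34\operatorname{cl}\Big(\lceil R^\delta\rceil\sum_j\pi_j(z(x))\cdot\operatorname{cl}\big(\Gamma\min\{a_j-l,\ r-a_j\}\big)\Big).$$
This depends only on the piece and the partition, is positive exactly on nonempty pieces, and is $\operatorname{poly}(k)$-Lipschitz by (P3).

One of the $R$ intervals $((j-1)/R,\,j/R)$ contains no cut, so $\max_jz_j\ge R^C+3$. By (P1), $\pi_j>0$ implies $z_j>1$. For such $j$, the innermost factor is $1$ on the piece containing $a_j$ and $0$ on every other piece.

Suppose that (P2) gives no witness. Then at most $R^\delta$ pieces have a nonzero second term, and for one of them this term is $3/4$. An agent who receives none of these pieces has utility at most $1/4$, while some bundle has utility greater than $3/4$. Hence at most $R^\delta<k^\varepsilon$ agents have envy at most $1/2$. Every solution therefore gives a witness. ∎

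The proof works for any number of agents between $k^\varepsilon$ and $k+1$. So the problem remains hard when the number of cuts is any fixed power of the number of agents.

## 5 Beating a random partition is PPAD-hard

Let $f_1,\dots,f_n$ be monotone valuations on the goods $[m]$. A partition $(S,\bar S)$ is a *consensus halving up to $c$ goods* if, for each agent and each bundle, removing at most $c$ goods from that bundle makes it worth no more than the other one. If all marginal values lie in $[0,1]$, this implies that the *discrepancy* $\max_i|f_i(S)-f_i(\bar S)|$ is at most $c$.

A uniformly random partition has discrepancy $O(\sqrt{m\log n})$ with high probability, by McDiarmid's inequality. Through the reduction in Section 4 of Hollender et al. [2025], it is also a consensus halving up to $O(\sqrt{m\log n})$ goods.

**Theorem 11.** *Fix $\varepsilon\in(0,1/4)$. Given circuits for $n\le m^\varepsilon$ monotone submodular functions on $[m]$ with marginals in $[0,1]$, it is PPAD-hard to find a partition of discrepancy at most $m^{1/2-\varepsilon}$. Consequently, finding a consensus halving up to $m^{1/2-\varepsilon}$ goods is PPAD-hard.*

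Solutions exist for large $m$, by the $O(\sqrt{n\log n})$ bound of Hollender et al. [2025]. Placing one copy of each agent in each of two groups gives the same hardness for envy-freeness between groups.

### 5.1 Description of the reduction

Every sign vector has a large Walsh–Hadamard coefficient, and moving one good changes each coefficient only slightly. We use $\pi$ to select a few large coefficients and then report their signs to a small number of agents.

Apply Lemma 9 with $\delta=\varepsilon/4$, and let $h=\lceil(4C+14)/\varepsilon\rceil$. Let $R\ge s^C$ be a power of $4$ that is polynomial in $s$ and sufficiently large in terms of $\varepsilon$. Set
$$m=R^h,\qquad D=m^{\delta},\qquad \Gamma=4h(R^C+2).$$
We encode a set $S$ by $x_S\in\{\pm1\}^m$, with $+1$ on $S$, so that $x_{\bar S}=-x_S$.

**Selecting coefficients.** For $x\in\mathbb R^m$ let $y=Hx/\sqrt m$, where $H$ is the $m\times m$ Walsh–Hadamard matrix. Identify the coordinates of $y$ with the leaves of the $R$-ary tree of depth $h$. For a node $\nu$, let $\mu_\nu$ be the average of $y_j^2$ over the leaves below it, and let
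$$z_\nu=\Gamma\,\frac{\mu_\nu}{1+\mu_\nu}.$$
Walk down from the root at random, choosing a child according to $\pi$ applied to the values $z$ of the children. Let $P_j(x)$ be the probability of reaching leaf $j$. Note that $P(-x)=P(x)$.

**Buckets.** For each of the first $\lceil D\log_2m\rceil$ primes, every residue class of $[m]$ modulo that prime is a *bucket*. This is the Chinese remainder sieve from group testing [Eppstein et al., 2007]. There are $O((D\log m)^3)$ buckets, which is at most $m^\varepsilon-1$.

Let $\theta(t)=2\eta(t+1/2)-1$. This function is odd and equals $\operatorname{sign}(t)$ for $|t|\ge1/2$. For each bucket $A$, define the odd function
$$g_A(x)=\sum_{j\in A}P_j(x)\,\theta(y_j).$$

**Claim 1.** *For every $x\in\{\pm1\}^m$, either $|g_A(x)|\ge1/D$ for some bucket $A$, or we can compute a witness.*

*Proof.* By Parseval's identity, the root has $\mu=1$ and $z=\Gamma/2$. Every internal node has a child whose value $z$ is at least its own. By (P1), each leaf with $P_j>0$ therefore has
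$$z_j>\Gamma/2-h(R^C+2)=\Gamma/4 .$$
This means $y_j^2>1/3$, so $|\theta(y_j)|=1$.

Unless (P2) gives a witness at some node, at most $(R^\delta)^h=D$ leaves have $P_j>0$. One of them, say $j$, has $P_j\ge1/D$. For each other such leaf $j'$, the number $|j-j'|$ has fewer than $\log_2m$ prime factors. Hence some bucket $A$ contains $j$ and none of the others, and $|g_A(x)|=P_j\ge1/D$. ∎

**Claim 2.** *There is an integer $B=O(h^2R^{C+3})$ such that, on all of $\mathbb R^m$ and for all $i,i'$ and $A$,*
$$|g_A|\le1,\qquad|\partial_ig_A|\le B/\sqrt m,\qquad|\partial_i\partial_{i'}g_A|\le B^2/m .$$

*Proof.* The first bound holds because $P$ is a probability vector. Since $\partial_iy_j=\pm1/\sqrt m$, we have $|\partial_i\mu_\nu|\le2\sqrt{\mu_\nu/m}$ and $|\partial_i\partial_{i'}\mu_\nu|\le2/m$. Using $4\mu\le(1+\mu)^2$, we get
$$|\partial_iz_\nu|\le\Gamma/\sqrt m,\qquad|\partial_i\partial_{i'}z_\nu|\le4\Gamma/m .$$
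By (P3), the distribution used at each node has first derivatives of $\ell_1$ norm $O(R^3\Gamma/\sqrt m)$ and second derivatives of $\ell_1$ norm $O(R^6\Gamma^2/m)$.

Each $P_j$ is a product of $h$ factors, one for each level. Apply the product rule and sum over the leaves, starting from the lowest level. A level that is not differentiated contributes a factor $1$, so
$$\sum_j|\partial_iP_j|=O\big(hR^3\Gamma/\sqrt m\big),\qquad\sum_j|\partial_i\partial_{i'}P_j|=O\big(h^2R^6\Gamma^2/m\big).$$
The first and second derivatives of $\theta(y_j)$ are $O(1/\sqrt m)$ and $O(1/m)$. The claim follows with $B=O(hR^3\Gamma)$. ∎

**The valuations.** We use the standard device of adding a concave function of the cardinality to obtain submodularity. Let
$$\zeta=\frac1{\sqrt m}\sum_ix_i,\qquad\chi(\zeta)=\eta(2-\zeta)\,\eta(2+\zeta).$$
The cutoff $\chi$ is even, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$.

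Let $\alpha(\zeta)=\zeta/2-\zeta^2/16$ on $[-2,2]$, extended linearly to a $C^1$ function on $\mathbb R$. Then $\alpha'\in[1/4,3/4]$ everywhere. For a small absolute rational constant $\gamma>0$, let $\kappa=\gamma/B^2$ and define
$$\Phi_A(x)=\sqrt m\,\big(\alpha(\zeta)+\kappa\,\chi(\zeta)\,g_A(x)\big),\qquad f_A(S)=\frac{\Phi_A(x_S)-\Phi_A(x_\emptyset)}2 .$$
The instance has one agent $f_A$ for each bucket, and one more agent $f_0(S)=|S|$. All values are rational and can be computed exactly in polynomial time.

### 5.2 Proof of Correctness

**Claim 3.** *Each $f_A$ is submodular and has marginals in $[0,1]$.*

*Proof.* By Claim 2, the first and second partial derivatives of $\chi g_A$ are $O(B/\sqrt m)$ and $O(B^2/m)$. So for sufficiently small $\gamma$,
$$\partial_i\Phi_A=\alpha'(\zeta)+O(\gamma)\in[0,1].$$
Where $|\zeta|<2$, we also have
$$\partial_i\partial_{i'}\Phi_A=\frac{-1/8+O(\gamma)}{\sqrt m}\le0,$$
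and where $|\zeta|>2$ this derivative is zero. Since $\partial_i\Phi_A$ is continuous, it is nonincreasing in every coordinate.

The marginal value of good $i$ is the average of $\partial_i\Phi_A$ along an edge of the cube $[-1,1]^m$. It therefore lies in $[0,1]$ and is nonincreasing in $S$. ∎

*Proof of Theorem 11.* Let $(S,\bar S)$ have discrepancy at most $c=m^{1/2-\varepsilon}$, and put $x=x_S$. The agent $f_0$ forces $\sqrt m\,|\zeta|\le c$. In particular $|\zeta|\le1$, so $\chi(\pm\zeta)=1$ and $\alpha(\zeta)-\alpha(-\zeta)=\zeta$. As $g_A$ is odd,
$$f_A(S)-f_A(\bar S)=\tfrac12\sqrt m\,\zeta+\kappa\sqrt m\,g_A(x).$$
It follows that $|g_A(x)|\le\frac{3}{2\kappa}\,m^{-\varepsilon}$ for every bucket $A$.

By the choice of $h$ and $R$,
$$\frac3{2\kappa}=O(h^4R^{2C+6})\le R^{2C+7}\le m^{\varepsilon/2}.$$
Thus $|g_A(x)|\le m^{-\varepsilon/2}<1/D$ for every $A$. Claim 1 then gives a witness, and Lemma 2 gives a solution of Pure-Circuit. ∎

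## 6 Future directions

Our hard colorings select a coordinate whose value is within $N^\varepsilon$ of the maximum. It would be interesting to know whether this slack can be made a constant depending only on $\varepsilon$, as that would extend the result to the constant-precision regime of Rubinstein [2016].

For indivisible goods, we have not identified a class for which the problem is complete. It also remains to find which subclasses of submodular valuations, such as coverage functions or matroid rank functions, admit an efficient algorithm whose error is polynomial in $n$ and $\log m$.
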